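# Arbitrarily many stable solitons at one velocity in anharmonic chains with ultra-long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that several supersonic pulse solitons can travel with the same velocity in a discrete anharmonic chain with harmonic long-range interactions. For couplings $J(e^\alpha-1)e^{-\alpha m}m^{-s}$ with $0\le s<10/3$ and small $\alpha$, at least three solitons coexist once $J$ exceeds a constant times $\alpha^{4-s}$. Near the sound velocity this order is sharp. For a chain with $N$ well separated length scales there are *exactly* $2^N-1$ solitons of a given velocity. If the scales are separated strongly enough, *exactly $N$ of them are spectrally stable*.

---

Compressive pulses in chains with *nearest-neighbor* forces are by now well understood near the sound velocity. There they form a single branch, have the Korteweg–de Vries (KdV) shape, and are stable [1].

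Long-range interactions (LRI's), however, bring in a second length. For exponential (Kac–Baker) LRI's, a variational ansatz predicted a multivalued dependence of the soliton energy on the velocity [2], and a quasicontinuum theory revealed two-component solitons [3]. Mingaleev, Gaididei and Mertens [4] then found numerically that *three* solitons coexist at one velocity, two of them stable. They reported the same for $0\le s\le3$, and for $s=0$ they derived the approximate threshold $J\simeq\frac38\alpha^4/(0.16^2-\alpha^2)$ (see also [5]). Later work established a sufficient condition for a *change* of stability and computed Floquet multipliers along the folded branch [6,7]. The existence theorems for lattices with LRI's give either a small-amplitude branch [8,9] or a family of constrained maximizers [10]. To our knowledge, neither the coexistence nor the stability of the coexisting solitons has been proved.

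In this paper we prove both, on the lattice itself. We also show that "three solitons, two stable" is the case $N=2$ of a general rule: *$2^N-1$ solitons, $N$ stable*.

We consider the Hamiltonian

$$H=\sum_n\Big\{\tfrac12\dot u_n^2+\tfrac12w_n^2-\tfrac13w_n^3+\tfrac12\sum_{m\ge1}J_m(u_{n+m}-u_n)^2\Big\},\qquad w_n=u_{n+1}-u_n,\tag{1}$$

with exponentially decaying $J_m\ge0$. The sound velocity is given by $c^2=1+\sum m^2J_m$. A *soliton* is a nonzero solution $w_n=-R(n-vt)$ with $v>c$ and with $R$ continuous and vanishing at $\pm\infty$. Translates are counted once. A soliton is *spectrally stable* if the linearized equations have no solution $e^{\lambda t}Y(n-vt)$ with $\operatorname{Re}\lambda>0$ and $0\ne Y\in L^2$, and *unstable* otherwise. We write $\mu=v^2-c^2$.

**Theorem 1.** *Let $J_m=J(e^\alpha-1)e^{-\alpha m}m^{-s}$ with $0\le s<10/3$, and put $D=\sum m^4J_m$. There are $C_0,\eta_0>0$, depending only on $s$, such that for $0<\alpha\le1/C_0$:*

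*(a) if $J\ge C_0\alpha^{4-s}$, there are at least three solitons at every velocity with $\eta_0/2\le\mu/(D\alpha^2)\le\eta_0$;*

*(b) if $J\le\alpha^{4-s}/C_0$, there is exactly one soliton at every velocity with $0<\mu\le1/C_0$.*

For screened Coulomb forces ($s=3$) the threshold is thus $J\sim\alpha$.

Next we superpose $N-1$ Kac–Baker interactions,

$$J_m=\sum_{j=1}^{N-1}J^{(j)}(e^{\alpha_j}-1)e^{-\alpha_jm},\qquad\kappa_j=2\sinh\frac{\alpha_j}2,\qquad\varepsilon_j=\frac{J^{(j)}(e^{\alpha_j}+1)}{\kappa_j^2},\tag{2}$$

so that $c^2=1+\sum\varepsilon_j$. We define $N$ amplitudes, widths and energy scales by

$$\mu_1=v^2-1,\quad\mu_{j+1}=\mu_j-\varepsilon_j,\quad\ell_1=(12\mu_1)^{-1/2},\quad\ell_{j+1}=\frac1{\kappa_j}\Big(\frac{\varepsilon_j}{\mu_{j+1}}\Big)^{1/2},\quad E_j=\mu_j^2\ell_j .$$

Then $\mu_N=\mu$. Let $\delta$ be the largest of the numbers $\mu_1$, $\mu_{j+1}/\mu_j$ and $E_j/E_{j+1}$, and let $Q(y)=\frac32\operatorname{sech}^2(y/2)$.

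**Theorem 2.** *If $\delta$ is below a constant depending only on $N$, the chain (2) has exactly $2^N-1$ solitons of velocity $v$. There is one for each nonempty $S\subset\{1,\dots,N\}$, and it has the form*

$$R(x)=\sum_{j=1}^N\mu_jU_j(x/\ell_j),\tag{3}$$

*where, as $\delta\to0$, $U_j\to Q$ for $j\in S$ and $U_j\to0$ for $j\notin S$, in $L^1\cap L^\infty$.*

**Theorem 3.** *Choose $\mu_1,\mu_2,\alpha_1,\mu_3,\alpha_2,\dots,\mu_N,\alpha_{N-1}$ in this order, each positive and small enough in terms of $N$ and the preceding ones. (This fixes the chain and $v$.) Then, on an open interval of velocities containing $v$, the $N$ solitons with $|S|=1$ are spectrally stable and the other $2^N-N-1$ are unstable.*

For $N=2$ and small $\varepsilon=c^2-1$, Theorem 2 gives exactly three solitons throughout the window $C(\alpha\varepsilon)^{2/3}\le v^2-c^2\le\varepsilon/C$. The sets $\{2\}$, $\{1\}$ and $\{1,2\}$ correspond to the broad, the narrow and the unstable state of Ref. [4].

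All proofs start from an *exact integral equation*. Put

$$d(k)=2\sin\frac k2,\qquad\omega^2(k)=d^2+4\sum_mJ_m\sin^2\frac{mk}2,\qquad b=\frac{\omega^2}{d^2}.$$

Let $\Lambda_m(x)=(m-|x|)_+/m^2$ and $\mathcal K=\Lambda_1+\sum m^2J_m\Lambda_m$. Integrating the equation of motion twice gives $v^2R=\mathcal K*R+\Lambda_1*R^2$. Since $\int\mathcal K=c^2<v^2$, this is equivalent to

$$R=G*R^2,\qquad G=\sum_{n\ge0}v^{-2n-2}\Lambda_1*\mathcal K^{*n}.\tag{4}$$

With $\hat f(k)=\int e^{-ikx}f\,dx$ we have

$$p(k):=\frac1{\hat G(k)}=\frac{v^2k^2}{d^2}-b=\mu+v^2\Big(\frac{k^2}{d^2}-1\Big)+(c^2-b)\ge\mu+\frac{k^2}{12}.\tag{5}$$

Call a function a *bell* if it is nonnegative, even and nonincreasing in $|x|$. Convolutions of bells are bells. Hence $G$ is a bounded bell of mass $1/\mu$. It decreases strictly in $|x|$, because (4) contains all convolution powers of $\Lambda_1$. We need three standard facts.

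(i) *Every soliton is a translate of a bell.* We use moving planes in integral form [11]. By (4), $R>0$. For $x>t$, the function $e_t(x)=R(2t-x)-R(x)$ satisfies

$$e_t(x)=\int_t^\infty[G(x-y)-G(x+y-2t)]\,[R(y)+R(2t-y)]\,e_t(y)\,dy,$$

and the kernel is positive. Let $\Omega=\{e_t<0\}$. The supremum of the negative part of $e_t$ is at most itself times

$$\tfrac12+2\|G\|_\infty\|R\|_\infty\,\big|\Omega\cap\{R\ge\mu/4\}\big| .$$

Thus $e_t\ge0$ for large $t$. If $e_t\ge0$ and $e_t\not\equiv0$, then $e_t>0$, and the same bound extends $e_t\ge0$ to slightly smaller $t$. This cannot continue to $t=-\infty$. So $R$ is symmetric about some point and monotone on either side of it. We center it at $0$.

(ii) *If $\int Ge^{a|x|}<\infty$, then $R\le Ce^{-a|x|}$.* To see this, iterate $R\le G*(1_{|x|<L}R^2)+R(L)\,G*R$ with $L$ large.

(iii) *The KdV limit* [1]. Let $g(y)=\frac12e^{-|y|}$. Bells whose transforms tend pointwise to $1/(1+K^2)$ converge weakly to $g$. By monotonicity they converge pointwise off $0$, and hence in $L^1$. The bounded bells solving $U=g*U^2$, that is $U''=U-U^2$, are $0$, $1$ and $Q$. By the Pöschl–Teller formula, the operator

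$$T_Q=\sqrt{2Q}\;g*\sqrt{2Q}$$

has simple eigenvalues $12/[n(n+1)]=2,1,\frac35,\dots$, with eigenfunctions that are even, odd, even, and so on. Therefore $0$ and $Q$ are nondegenerate solutions in the space $X$ of even continuous integrable functions vanishing at infinity.

*We first prove Theorem 1(a).* For $\alpha\le1$ and $n>s-1$, the moment $\sum m^nJ_m$ is comparable to $J\alpha^{s-n}$. In particular, $D$ is comparable to $J\alpha^{s-4}$. Assume $D\ge1$, and write $\mu=\eta D\alpha^2$ and $\ell^2=(1+D)/(12\mu)$. Fix $\gamma$ with $\max(0,s-3)<\gamma<1/3$.

We have $p=(k^2/d^2)(\mu+c^2-\omega^2/k^2)$. The function $1-(2/t)^2\sin^2(t/2)$ equals $t^2/12+O(t^4)$ and is at most $C|t|^\gamma$. Hence, for $|k|\le1$,

$$p=\frac{k^2}{d^2}\Big[\mu+\frac{1+D}{12}k^2+O\Big(\frac{Dk^4}{\alpha^2}\Big)\Big],\qquad p\le C\big[\mu+k^2+D\alpha^2|k/\alpha|^\gamma\big].\tag{6}$$

The first relation gives $p(K/\ell)/\mu\to1+K^2$ as $\eta\to0$, uniformly in $\alpha$ and $D$. By (iii) and the implicit function theorem, for $\eta\le\eta_0$ there is a broad soliton $R_b=\mu U(x/\ell)$ with $U$ close to $Q$ in $X$.

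Let $\mathcal C$ be the connected set of bells with $\|r\|_3=1$. On $\mathcal C$ define

$$\Psi(r)=\frac{G*r^2}{\|G*r^2\|_3},\qquad I(r)=\int r^2\,(G*r^2).$$

This is a variant of the improvement operator of Ref. [12]. Its fixed points are the normalized solitons. Since $\hat G\ge0$, the Cauchy–Schwarz and Hölder inequalities give

$$I(\Psi r)\,I(r)\ge\|G*r^2\|_3^2\ge I(r)^2 .$$

So $I(\Psi r)\ge I(r)$, with equality only at fixed points. The bells $G*r^2$ are bounded by $C\min(1,|x|^{-2/3})$, so they are precompact in $L^3$ by Helly's theorem. It follows that $I$ attains its maximum at a fixed point $r_*$, and that every orbit is precompact and accumulates only at fixed points.

The point $r_b=R_b/\|R_b\|_3$ attracts a neighborhood. Indeed, $\Psi'(r_b)$ is the compact operator $G*(2R_b\,\cdot)$ followed by a projection along $r_b$. The projection removes the eigenvalue $2$, and by (iii) the remaining even eigenvalues are at most $\frac35+o(1)$.

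On the other hand, $r_b$ is not a maximizer. We have

$$I(r_b)=1/\|R_b\|_3\le C\eta^{-5/6}\alpha^{1/3}/(D\alpha^2).$$

Let $\alpha\le1/M$ and $D\ge M^2$, and test $I$ with a rectangular bell of width $1/(M\alpha)$. The second relation in (6) gives

$$\max I\ge\frac{(M\alpha)^{1/3}}{C\max_{|k|\le M\alpha}p}\ge\frac{M^{1/3-\gamma}\alpha^{1/3}}{CD\alpha^2}.$$

For large $M$ this exceeds $I(r_b)$ whenever $\eta_0/2\le\eta\le\eta_0$.

Suppose that $r_b$ and $r_*$ were the only fixed points. Then every orbit would converge to one of them. The basin of $r_b$ is open. The basin of $r_*$ is the set where $I(\Psi^nr)>I(r_b)$ for some $n$, which is also open. This contradicts connectedness and proves Theorem 1(a).

*To prove Theorem 2 we split $G$ into $N$ scales.* For the couplings (2),

$$b=1+\sum_j\varepsilon_jB_j,\qquad B_j=\frac{\kappa_j^2}{\kappa_j^2+d^2}.$$

Let $G^{(j)}$ and $p_j$ refer to the chain that keeps only the first $j-1$ LRI's, at the same $v$. Then

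$$p_j=\mu_j+v^2(k^2/d^2-1)+\sum_{i<j}\varepsilon_i(1-B_i).$$

Put $G_1=G^{(1)}$ and $G_j=G^{(j)}-G^{(j-1)}$, so that $G=\sum G_j$. By the series (4), each $G_j$ is a bell of mass at most $1/\mu_j$.

As $\delta\to0$, we have $\kappa_j\ell_{j+1}\to\infty$ and $\mu_i\ell_i^2/(\mu_j\ell_j^2)\to0$ for $i<j$. Hence $p_j(Z/\ell_j)/\mu_j\to1+Z^2$, locally uniformly in complex $Z$. Moreover,

$$\mu_{j+1}\hat G_{j+1}=\frac{\mu_{j+1}\varepsilon_jB_j}{p_jp_{j+1}}\le\frac{\mu_j}{\mu_j+k^2/12}\cdot\frac1{1+\ell_{j+1}^2d^2},$$

and the integral of the right side is $O(1/\ell_{j+1})$. Together with (5) for $j=1$, this shows that

$$g_j(y):=\mu_j\ell_jG_j(\ell_jy)\le C,\qquad g_j\to g\ \text{ in }L^1\text{ and pointwise off }0.\tag{7}$$

We seek $R=\sum W_j$ with $W_j=\mu_jU_j(x/\ell_j)$, measured by the norm $\|W\|_{(j)}=(\|W\|_\infty+\|W\|_1/\ell_j)/\mu_j$. In Eq. (4) we assign each term $G_n*(W_iW_j)$, $i\le j$, to the component with index $\max(n,i)$. By Young's inequality, its norm in that component is at most $\|W_i\|_{(i)}\|W_j\|_{(j)}$ times

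$$\mu_j/\mu_n\quad\text{if }n\le i,\qquad\qquad C\mu_i\mu_j\ell_i/E_n\quad\text{if }n>i.\tag{8}$$

Both factors are $O(\delta)$ unless $n=i=j$. Equation (4) therefore follows from the system

$$U_j=g_j*U_j^2+\mathcal Q_j(U_1,\dots,U_N),\tag{9}$$

where the quadratic maps $\mathcal Q_j:X^N\to X$ have norm $O(\delta)$. The limiting system has the $2^N$ nondegenerate solutions $U_j\in\{0,Q\}$. The implicit function theorem gives the solitons (3).

*There are no other solitons.* Let $R$ be any soliton. On an interval $\mathcal I$ of length $\ell_j$, Eq. (4) gives $R\ge G_j(\ell_j)\int_{\mathcal I}R^2$. Squaring, integrating over $\mathcal I$ and using (7), we get

$$\int_{\mathcal I}R^2\le CE_j,\qquad\text{and hence}\qquad G_j*R^2\le C\mu_j .\tag{10}$$

Take a sequence with $\delta\to0$ and put $R_j(y)=R(\ell_jy)/\mu_j$. We claim that, along a subsequence, each $R_j$ tends to $0$ or $Q$, pointwise off $0$ and in $L^2_{\rm loc}$. We use induction on $j$ with the hypothesis

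$$R_j\le C+(\text{a function tending to }0\text{ in }L^2).\tag{11}$$

For $j=1$ this follows from (10).

Given (11), Helly's theorem provides a bounded limit $U$. In the rescaled Eq. (4), the kernels $G_i$ with $i<j$ have total mass at most $\delta$. Those with $i>j$ contribute $O(\delta)$ by (10). So $U=g*U^2$, and $U$ is $0$, $Q$ or $1$.

To exclude $U=1$, note that $\psi=-R_j'$ is positive for $y>0$ and satisfies $\psi\ge\mathcal R_j(2R_j\psi)$. Here $\mathcal R_j$ has the kernel $g_j(y-y')-g_j(y+y')$ on the half-line. Let $\varphi=\sin\frac{y-1}2$ on $[1,1+2\pi]$ and $\varphi=0$ elsewhere. The limit $\mathcal R$ of $\mathcal R_j$ is the Dirichlet inverse of $1-\partial^2$, so $\mathcal R\varphi>\frac45\varphi$ on this closed interval. If $U=1$, then eventually $2R_j\mathcal R_j\varphi>\varphi$ there. This gives $\int\varphi\psi>\int\varphi\psi$, which is absurd.

Consequently $R\le\mu_j/4$ for $|x|\ge4\ell_j$. For $j<N$, use (10) to choose $t=C\mu_{j+1}$ with $\sum_{n>j}G_n*R^2\le t/2$, and put $r=(R-t)_+$. Since $R^2\le2r^2+2t^2$ and $t\le\mu_j/4$, Eq. (4) gives $r\le2G^{(j)}*r^2$. Therefore

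$$\mu_j\int r\le2\int r^2\le CE_j+\frac{\mu_j}2\int r .$$

So $\int r^2\le CE_j=o(E_{j+1})$, which is (11) for $j+1$. The claim follows, and each soliton determines the set $S$ of indices with $R_j\to Q$.

Now put $V=2R$ and $T=\sqrt V\,G*\sqrt V=\sum_j\sqrt V\,G_j*\sqrt V$. A unitary dilation turns the $j$th term into $\sqrt{2R_j}\,g_j*\sqrt{2R_j}$. By monotonicity, $\sqrt{R_j}$ converges uniformly on $|y|\ge1$. It also converges in $L^2$ on $|y|\le1$. By (7), the $j$th term therefore converges in norm to $T_Q$ if $j\in S$, and to $0$ otherwise. Dilates of a compact operator by widely different factors are asymptotically orthogonal. Thus

$$\begin{gathered}T\text{ has }|S|\text{ even eigenvalues near }2\text{ and }|S|\text{ odd eigenvalues near }1;\\ \text{the rest of its spectrum lies in }[0,\tfrac35+o(1)].\end{gathered}\tag{12}$$

The same holds for $V=R+\tilde R$ if $R$ and $\tilde R$ are two solutions with the same $S$, where $\tilde R=0$ is allowed for $S=\emptyset$. If $R\neq\tilde R$, then $\sqrt V(R-\tilde R)$ is an even eigenfunction with eigenvalue $1$, which contradicts (12). This proves Theorem 2.

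For $N=1$ the argument used only (7). By (5) and $0\le c^2-b\le Dk^2/12$, property (7) holds for arbitrary couplings as $\mu,D\to0$, with $\mu$ in place of $\mu_1$. This proves Theorem 1(b).

*We turn to stability.* Following Refs. [1,13], we use the space $L^2_a$ with norm $\|f\|_a=\|e^{ax}f\|_2$, so Fourier symbols are evaluated at $\zeta=k+ia$. From now on, subscripts $a$, $a_0$ refer to this norm, and $L^2$ or $L^\infty$ norms of symbols are taken along the line. With $V=2R$, the linearized equation reads

$$Y=\mathcal G_\lambda VY,\qquad\mathcal G_\lambda=\frac{d^2}{\Delta_\lambda},\qquad\Delta_\lambda=\tau^2-\omega^2,\qquad\tau=v\zeta+i\lambda .\tag{13}$$

The substitution $Y\to e^{2\pi ix}Y$ shifts $\lambda$ by $2\pi iv$. So it suffices to treat $\lambda\in\Pi=\{\operatorname{Re}\lambda\ge0,\ |\operatorname{Im}\lambda|\le\pi v\}$.

Call $a>0$ *admissible* if $3a<\min\alpha_j$ and $p(3ia)>0$. Then $\int G\cosh3ax=1/p(3ia)$. By (ii) and (12), $R$, $R'$ and $\Phi=\partial_vR$ are $O(e^{-3a|x|})$. Also $|\operatorname{Im}d|\le\kappa_j/3$, which gives

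$$|B_j|\le\frac{2\kappa_j^2}{\kappa_j^2+|d|^2},\qquad|b-1|\le2\mu_1 .\tag{14}$$

We take $\omega=d\sqrt b$. The inequality $(\operatorname{Im}\sqrt{\sum z_m^2})^2\le\sum(\operatorname{Im}z_m)^2$, applied to the sum defining $\omega^2$, yields

$$(\operatorname{Im}\omega)^2\le-\omega^2(ia)-a^2\Gamma(k),\qquad\Gamma(k)=\sin^2\frac k2+\sum_mm^2J_m\sin^2\frac{mk}2 .\tag{15}$$

Put $\beta=\operatorname{Im}\tau\ge va$. Since $v^2a^2+\omega^2(ia)\ge a^2p(ia)$, we obtain

$$\operatorname{Im}(\tau\pm\omega)\ge\chi:=\beta-|\operatorname{Im}\omega|\ge\frac{\beta}{2v^2}\,[p(ia)+\Gamma(k)].\tag{16}$$

For $\lambda\in\Pi$ we have $|\zeta|+|\lambda|\le C(|\tau|+|\omega|)$; use $\omega$ for $|k|\le3\pi/2$ and $\tau$ otherwise. Hence

$$\frac{|\zeta|+|\lambda|}{|\Delta_\lambda|}\le\frac C{\min_\pm|\tau\pm\omega|}\le\frac C{a\,p(ia)} .\tag{17}$$

In particular, $\mathcal G_\lambda V$ is compact on $L^2_a$ and tends to $0$ as $\operatorname{Re}\lambda\to\infty$. For $\operatorname{Re}\lambda>0$, Eq. (13) has the same solutions in $L^2$ and in $L^2_a$, because $V$ decays and $\mathcal G_\lambda$ is bounded and analytic for $0\le\operatorname{Im}\zeta\le a$.

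Define the functional

$$\mathcal J_\lambda(Y)=\frac1{2\pi i}\int_{\operatorname{Im}\zeta=a}\frac{(2v\zeta+i\lambda)\hat\Phi+\zeta\hat R}{\Delta_\lambda}\;\widehat{VY}\,d\zeta .$$

Differentiating (4) gives $d^2\widehat{VR'}=\Delta_0\widehat{R'}$ and $d^2\widehat{V\Phi}=\Delta_0\hat\Phi+2v\zeta^2\hat R$. Suppose that $\nu Y=\mathcal G_\lambda VY$. Pair this equation with $V(R'+\lambda\Phi)$, and use Parseval's formula and $\Delta_\lambda-\Delta_0=i\lambda(2v\zeta+i\lambda)$. The result is

$$(\nu-1)\int(R'+\lambda\Phi)\,VY\,dx=\lambda^2\mathcal J_\lambda(Y).\tag{18}$$

We say that a soliton has *property* $(*)$ if, for some admissible $a$, every nonzero solution $Y\in L^2_a$ of (13) with $\lambda\in\Pi$ has $\mathcal J_\lambda(Y)\ne0$. By (18) with $\nu=1$, property $(*)$ forces $\lambda=0$, and then $Y\propto R'$ by linearity of $\mathcal J_0$. So $(*)$ implies spectral stability.

We also introduce $h$ by $\hat h=k^2\hat R/d^2$. It satisfies

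$$v^2\hat h=\widehat{R^2}+b\hat R,\qquad\Phi=G*(V\Phi-2vh),\qquad\mathcal J_0(R')=\int h\,(R+2v\Phi)\,dx .\tag{19}$$

*The broadest soliton, $S=\{N\}$, has property $(*)$ for small $\delta$.* As in Refs. [1,14], the plan is to reduce (13) to the KdV eigenvalue problem. Write $\ell=\ell_N$, $y=x/\ell$, and take $a=1/(4\ell)$.

The subspace $U_1=\dots=U_{N-1}=0$ is invariant under (9), so $R=\mu U(y)$ with $U\to Q$. The rescaled kernel $\tilde g=\mu\ell G(\ell y)$ tends to $g$ in $L^1$, and $\int\tilde g\cosh(3y/4)$ is bounded. Hence (ii) holds uniformly. By (14) and (19),

$$U\to Q,\qquad h/\mu\to Q,\qquad\Phi\to-2(1-\partial_y^2-2Q)^{-1}Q=2Q+yQ'$$

in $L^2$ with weight $e^{|y|/4}$. From $R'=G_N'*R^2+(G-G_N)*(VR')$ and $\|G_N'\|_1=2G_N(0)$, we also get $\|V'\|_\infty\le C\mu/\ell$.

Let $Y$ solve (13), and put $P=1/\mathcal G_\lambda$. Then $P\hat Y=\widehat{VY}$, so

$$\|P\hat Y\|_2\le C\mu\|\hat Y\|_2,\qquad\Big|\int\operatorname{Re}\tau\,\operatorname{Im}P\,|\hat Y|^2dk\Big|=\pi v\Big|\int V'e^{2ax}|Y|^2dx\Big|\le Ca\mu\|\hat Y\|_2^2 .\tag{20}$$

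By (16),

$$2\operatorname{Im}(\bar\tau\Delta_\lambda)=|\tau+\omega|^2\operatorname{Im}(\tau-\omega)+|\tau-\omega|^2\operatorname{Im}(\tau+\omega)\ge2\chi|\omega|^2 .$$

Dividing by $|d|^2$ gives $\operatorname{Im}(\bar\tau Pd/\bar d)\ge\chi/2$. Since $(\tau/d)^2=P+b$ and $|d-\bar d|\le C\beta$, we have $|\bar\tau d/\bar d-\operatorname{Re}\tau|\le C\beta(1+|P|)$. Therefore

$$\chi/2\le\operatorname{Re}\tau\,\operatorname{Im}P+C\beta(|P|+|P|^2).$$

Integrating against $|\hat Y|^2$ and using (16) and (20), we find

$$\int\Gamma\,|\hat Y|^2dk\le C\mu\int|\hat Y|^2dk .\tag{21}$$

The formula $\sum m^2z^m=z(1+z)/(1-z)^3$ shows that $\Gamma\ge\frac12\varepsilon_{N-1}(1-B_{N-1}(k))$ for $N\ge2$. For $N=1$ we have $\Gamma=d^2(k)/4$. In both cases $\Gamma\ge C^{-1}\mu\min(\ell^2d^2(k),1/\delta)$.

So, as $\delta\to0$, the mass of $\hat Y$ concentrates within $O(1/\ell)$ of $2\pi\mathbb Z$. Near $2\pi n\ne0$ we have $|\tau|\ge1$ and $d\to0$, so $|P|\to\infty$, and (20) excludes these regions. Thus $\hat Y$ is tight in the variable $k\ell$.

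By (20), $|P|\le C\mu$ at some $\zeta=O(1/\ell)$. At this point $|\tau+\omega|\ge a$ and $v\zeta-\omega=d^2p/(v\zeta+\omega)=O(\mu/\ell)$. It follows that $\lambda=O(\mu/\ell)$. Along a subsequence $2\lambda\ell/\mu\to\sigma$, and with $Z=\zeta\ell$,

$$P/\mu\to1+Z^2+i\sigma/Z$$

locally uniformly. This limit does not vanish on the line $\operatorname{Im}Z=\frac14$.

Normalize $Y$ as a function of $y$. Tightness and $U\to Q$ make $UY$ precompact, and then $P\hat Y=\widehat{VY}$ makes $Y$ precompact. The limit is a nonzero solution of

$$\sigma Y=\partial_y(1-\partial_y^2-2Q)Y,\qquad e^{y/4}Y\in L^2,\qquad\operatorname{Re}\sigma\ge0 .$$

Pego and Weinstein [13] proved that, for weights $e^{\theta y}$ with $0<\theta<1/\sqrt3$, the only such solutions have $\sigma=0$ and $Y=AQ'$ with $A$ constant. The bound (17) allows us to pass to the limit in $\mathcal J_\lambda$:

$$\mathcal J_\lambda(Y)/\ell^2\to2A\int(2Q+yQ')\,Q\,dy=18A\ne0 .$$

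This proves $(*)$.

*Property $(*)$ survives the addition of a much longer interaction.* Let a superscript $o$ refer to the chain without the last LRI, and let $R^o$ have property $(*)$ with weight $a_0$. Fix $\mu_N$ and $\varepsilon=\varepsilon_{N-1}$, and let $\alpha=\alpha_{N-1}\to0$. Constants may now depend on the fixed data. Take $a=\theta\alpha$, with $\theta$ so small that $p(3ia)$ stays bounded away from $0$.

The bell $G_N$ satisfies $G_N(0)\le Ca$ and $\int G_Ne^{3a|x|}\le C$, so $G_N\le Cae^{-3a|x|}$. By (4), $G$ and $G_N$ are positive, decreasing and convex in $v$. Their $v$-derivatives therefore obey the same bounds as they do. Writing $R=R^o+\rho$, we must solve

$$\rho-G^o*(V^o\rho)=G_N*\big((R^o)^2+V^o\rho\big)+G*\rho^2 .$$

By (12), the left side is invertible on bounded even functions. It is uniformly invertible with the weight $e^{3a|x|}$ as well, since $G^o*(V^o\rho)$ decays at a fixed rate. A contraction argument gives

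$$|\rho|+|\partial_v\rho|\le Cae^{-3a|x|}.\tag{22}$$

This $R$ is the soliton with the same set $S$ as $R^o$.

Put $\mathfrak m=(|\zeta|+|\lambda|)/|\Delta^o_\lambda|$. On the real axis, (15) with $a\to0$ gives $|d\omega^o/dk|\le c^o<v$. So $\operatorname{Re}(\tau\pm\omega^o)$ increases with $k$ at a rate bounded below, and (17) yields

$$\|\mathfrak m\|_\infty\le C/a,\qquad\|\mathfrak m\|_2\le Ca^{-1/2}.$$

We drop the index $\lambda$ and put $\mathcal E=\mathcal G-\mathcal G^o$. Since $\Delta=\Delta^o-\varepsilon B_{N-1}d^2$, the bounds (14) and (17) give first $|\Delta^o/\Delta|\le C$, and then

$$|\Delta^o/\Delta-1|+|\mathcal E|\le Ca\,\mathfrak m,\qquad|\mathcal G^o|\le C|d|\,\mathfrak m .\tag{23}$$

The operator $\mathcal G^o$ has norm at most $C/(na)$ on $L^2_{na}$ when $na\le a_0$. Multiplication by $V_1=2\rho$ maps $L^2_{na}$ into $L^2_{(n\pm1)a}$ with norm at most $Ca$. Raising the weight $n$ times and then lowering it $n$ times shows that

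$$\|(V_1\mathcal G^o)^{2n}\|\le C^{2n}/(n!)^2\quad\text{on }L^2_a .$$

Fixing a large $n$, we see that $1-V_1\mathcal G^o$ has a uniformly bounded inverse on $L^2_a$. On $L^2_{a_0}$, the operator $V_1\mathcal G^o$ is simply $O(a)$.

Let $Y$ solve (13), normalized by $\|e^{-a_0|x|}Y\|_2=1$. The numbers $\lambda$ are bounded. Put

$$f=VY,\qquad f_0=V^oY,\qquad F=(1-V_1\mathcal G^o)^{-1}f_0 .$$

The function $\hat f_0$ is uniformly bounded and Lipschitz for $|\operatorname{Im}\zeta|\le a_0$. From $f=f_0+V_1\mathcal Gf$ and (23) we get

$$\begin{gathered}\|F-f_0\|_a\le Ca\|\mathcal G^of_0\|_a\le Ca^{1/2},\\ \|f-F\|_a\le Ca\|\mathcal Ef\|_a,\qquad\|\mathcal Ef\|_a\le Ca^{1/2}+C\|f-f_0\|_a .\end{gathered}\tag{24}$$

Hence $\|\mathcal Ef\|_a\le Ca^{1/2}$ and $\|f-F\|_a\le Ca^{3/2}$. Now write

$$Y=\mathcal G^of_0+\mathcal G^o(F-f_0)+\mathcal G^o(f-F)+\mathcal Ef .$$

The first term is precompact in $L^2_{a_0}$. The second is $O(a)$ in $L^2_{a_0}$. The last two are $O(a^{1/2})$ in $L^2_a$. Each of these norms dominates the normalizing one. Along a subsequence, $Y$ therefore converges to a nonzero solution of (13) for the old chain in $L^2_{a_0}$.

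Property $(*)$ for $R^o$ now gives $\lambda\to0$ and $Y\to A(R^o)'$ with $A\ne0$. In particular, $\hat f_0(0)\to A\int V^o(R^o)'=0$.

Because $\lambda\to0$, the function $\mathfrak m$ stays bounded in $L^2$ outside any fixed neighborhood of $k=0$. Both $d$ and $\hat f_0$ are small near $k=0$. So $\|d\,\mathfrak m\|_2$ and $\|\hat f_0\,\mathfrak m\|_2$ are $o(a^{-1/2})$, and (24) improves to $\|f-f_0\|_a=o(a^{1/2})$.

We now make three successive replacements in $\mathcal J_\lambda(Y)$. By (22), $\hat R$ and $\hat\Phi$ are bounded on the line.

1. Replacing $f$ by $f_0$ costs at most $C\|\mathfrak m\|_2\|f-f_0\|_a=o(1)$.
2. Replacing $R,\Phi$ by $R^o,\Phi^o$ costs at most $Ca^{1/2}\|\hat f_0\mathfrak m\|_2=o(1)$, by (22).
3. Replacing $\Delta$ by $\Delta^o$ costs at most $Ca\|\mathfrak m\|_2\|\hat f_0\mathfrak m\|_2=o(1)$, by (23).

Finally we move the contour to $\operatorname{Im}\zeta=a_0$ and obtain $\mathcal J_\lambda(Y)\to A\,\mathcal J^o_0((R^o)')\ne0$. Thus $R$ has property $(*)$ for small $\alpha$.

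*The solitons with $S=\{j,N\}$, $j<N$, are unstable for small $\delta$.* We use a parity argument of the kind developed by Lin [15]. By (19),

$$\mathcal J_0(R')=\langle h,R\rangle-4v^2\big[\langle h,G*h\rangle+\langle\xi,(1-T)^{-1}\xi\rangle\big],\qquad\xi=\sqrt V\,G*h .$$

Rescale by $\ell=\ell_N$. Since $E_i\ll E_N$ for $i<N$, both $R/\mu$ and $h/\mu$ tend to $Q$ in $L^2$. The operator $\sqrt{2R_N}\,\tilde g*$ is bounded, because its norm squared is at most $\|T\|$. Hence the rescaled $\xi$ tends to $\sqrt{2Q}\,g*Q$. Also $T\to T_Q$ strongly, and $(1-T)^{-1}$ is bounded on even functions by (12). Therefore

$$\frac{\mathcal J_0(R')}{\mu\ell}\to-4\langle Q,(1-\partial_y^2-2Q)^{-1}Q\rangle=18>0 .$$

The operator $\mathcal G_0V$ has the same nonzero eigenvalues as $T$, with the same multiplicities. On odd functions, $T$ has a positive kernel on the half-line and the one-signed eigenfunction $\sqrt VR'$. So $1$ is its largest odd eigenvalue and is simple. By (12), exactly two eigenvalues exceed $1$.

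For small real $\lambda>0$, Eq. (18) shows that the eigenvalue $1$ moves to

$$\nu=1+\lambda^2\frac{\mathcal J_0(R')}{\int V(R')^2}+o(\lambda^2)>1 .$$

The real compact operator $\mathcal G_\lambda V$ then has an odd number of real eigenvalues above $1$, counted with multiplicity. For large $\lambda$ it has none. Nonreal eigenvalues come in conjugate pairs, so $1$ must be an eigenvalue at some $\lambda>0$. This is the instability.

*Theorem 3 now follows by induction on $N$.* The sets $\{N\}$, $\{j\}$ and $\{j,N\}$ with $j<N$ have just been treated. For any other $S$, the set $S\setminus\{N\}$ has at least two elements, so it labels an unstable soliton $R^o$ of the chain without the last LRI.

By (8), the first $N-1$ equations (9) differ from the old ones by $O(\mu_N/\mu_{N-1})$. Hence $\|R-R^o\|_\infty=O(\mu_N)$. On the real axis $\Delta_\lambda-\Delta^o_\lambda=O(\alpha_{N-1}^2)$. So $\mathcal G_\lambda V\to\mathcal G^o_\lambda V^o$ in norm on $L^2$, locally uniformly for $\operatorname{Re}\lambda>0$. An isolated point of noninvertibility of an analytic family "identity minus compact" persists under small analytic perturbations [16]. Thus $R$ is unstable.

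The condition on $\delta$ and the instabilities are open conditions on $v$. So is $(*)$, because the normalized solutions of (13) for a fixed chain form a compact set as $v$ varies slightly. This completes the proof.

In conclusion, the coexistence found numerically in Ref. [4] is a rigorous property of the discrete chain. It extends beyond $s=3$ to all $s<10/3$, and near the sound velocity it sets in at $J\sim\alpha^{4-s}$. With several Kac–Baker interactions, each length scale carries one KdV-like component, and every nonempty selection of components forms a soliton. Under the conditions of Theorem 3, precisely the selections with one component are stable. Any prescribed number of stable solitons can therefore share a velocity, even for arbitrarily weak LRI's. Our constants are not explicit, and the stability is spectral. Nonlinear stability, stability for $s>0$, and the optimality of the exponent $10/3$ remain open.

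---

[1] G. Friesecke and R. L. Pego, Nonlinearity **12**, 1601 (1999); **17**, 229 (2004).

[2] A. Neuper, Yu. Gaididei, N. Flytzanis, and F. Mertens, Phys. Lett. A **190**, 165 (1994).

[3] Yu. Gaididei, N. Flytzanis, A. Neuper, and F. G. Mertens, Phys. Rev. Lett. **75**, 2240 (1995); Physica D **107**, 83 (1997).

[4] S. F. Mingaleev, Yu. B. Gaididei, and F. G. Mertens, Phys. Rev. E **61**, R1044 (2000).

[5] *Multi-component structure of nonlinear excitations in systems with length-scale competition*, Eur. Phys. J. B (2001), arXiv:cond-mat/0012048.

[6] H. Xu, J. Cuevas-Maraver, P. G. Kevrekidis, and A. Vainchtein, arXiv:1711.03330; see also arXiv:1701.04882.

[7] H. Duran, H. Xu, P. G. Kevrekidis, and A. Vainchtein, arXiv:2103.07490.

[8] M. Herrmann and A. Mikikits-Leitner, arXiv:1503.02307.

[9] U. Akpan and J. D. Wright, arXiv:2505.24828; B. Ingimarson and R. L. Pego, *Existence of solitary waves in particle lattices with power-law forces*, Nonlinearity **37** (2024).

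[10] M. Herrmann, K. Matthies, and J.-P. Meyer, arXiv:2601.23091.

[11] W. Chen, C. Li, and B. Ou, Comm. Pure Appl. Math. **59**, 330 (2006).

[12] M. Herrmann and K. Matthies, arXiv:1911.06018.

[13] R. L. Pego and M. I. Weinstein, Comm. Math. Phys. **164**, 305 (1994).

[14] R. L. Pego and S.-M. Sun, Arch. Ration. Mech. Anal. **222**, 1161 (2016).

[15] Z. Lin, J. Funct. Anal. **255**, 1191 (2008).

[16] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).
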